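# Quasi-Hopf algebras of dimension 24

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, up to twist equivalence, there are finitely many complex quasi-Hopf algebras of each dimension $\le 23$, and uncountably many of dimension $24$. So for quasi-Hopf algebras, or equivalently for integral finite tensor categories, Kaplansky's tenth conjecture first fails in dimension $24$. The smallest counterexamples previously known have dimension $32$. The new categories are graded by $S_3$ and have nine indecomposable objects.

## 1. Introduction

Kaplansky's tenth conjecture predicted that there are finitely many Hopf algebras of each dimension. It was disproved in [AS], [BDG] and [Ge], and Graña [Gr] found infinite families in dimension $32$. Masuoka [Ma] suggested that finiteness might survive up to twisting. Etingof and Gelaki [EG1] refuted this by showing that Graña's families contain infinitely many twist classes. Thus Ocneanu's finiteness theorem for fusion categories does not extend to finite tensor categories.

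For Hopf algebras, $32$ is the least dimension with infinitely many isomorphism classes. The smaller dimensions other than $24$ are surveyed in [BG], and Ng and Wang [NW] have recently settled dimension $24$.

Much less is known about quasi-Hopf algebras, which are the natural setting for twisting. They have been classified in dimension $4$ [EG2], in dimension $6$ [BM], in prime dimension [EGNO2], and in dimension $pq$ for distinct primes $p,q$ [EN]. We know of no earlier finiteness result in dimensions $12$, $16$, $18$ or $20$, and of no infinite family below $32$. Here we find the exact threshold.

Let $H_4$ be Sweedler's Hopf algebra and put $\mathcal H=\operatorname{Rep}H_4$. Graded extensions of $\mathcal H$ acquire a continuous parameter when the grading group acts on a certain projective line with no common fixed point. The smallest group with such an action is $C_2\times C_2$, but Proposition 2.4 shows that it is obstructed. The next one is $S_3$.

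**Theorem 1.1.**

(a) *For every $N\le 23$ there are finitely many twist classes of complex quasi-Hopf algebras of dimension $N$.*

(b) *For $N=24$, and more generally for $N=8m$ with $m\ge3$, there are uncountably many. In dimension $24$, uncountably many of them have underlying algebra $H_4\oplus M_2(\mathbb C)^{\oplus5}$.*

We make no claim about tensor categories that have objects of non-integer dimension.

### 1.1. Conventions and standard facts

All tensor categories are finite and defined over $\mathbb C$. We write $d$ for the Frobenius–Perron dimension. A tensor category is *integral* if $d$ takes integer values, and *pointed* if all its simple objects are invertible.

The integral categories are exactly the representation categories of quasi-Hopf algebras [EO1]. Two quasi-Hopf algebras are twist equivalent if and only if these categories are tensor equivalent [EG1, §6]. There are finitely many integral fusion categories of each dimension, by Ocneanu rigidity [ENO1].

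Let $\mathcal C$ be a tensor category. We denote by $P_S$ the projective cover of a simple object $S$, and by $G$ the group of invertible objects. We put
$$P=P_{\mathbf 1},\qquad p=d(P),\qquad n=|G|,\qquad \kappa(S)=d(S)\,d(P_S),$$
so that $d(\mathcal C)=\sum_S\kappa(S)$. We use the following facts from [EO1] and [EGNO1].

* **(F1)** Projective objects are injective. They are stable under duality and under tensoring with any object. The socle of $P_S$ is simple, of dimension $d(S)$.
* **(F2)** $\operatorname{Ext}^1(\mathbf 1,\mathbf 1)=0$.
* **(F3)** The multiplicity of $P_U$ in $P_S\otimes X$ is $[U\otimes X^*:S]$.
* **(F4)** If $\mathcal C$ is integral, the dimension of a tensor subcategory divides $d(\mathcal C)$.

Let $G$ act on the simple objects by left multiplication. Taking $X={}^*S$ in (F3) gives $\kappa(S)\ge|G_S|\,p$, where $G_S$ is the stabilizer of $S$. Hence:

* **(F5)** The orbit of $S$ contributes at least $np$ to $d(\mathcal C)$. Equality holds if and only if $P_S\otimes{}^*S$ is a direct sum of objects $P_g$ with $g\in G$.

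By a *module* over a tensor category we mean an indecomposable exact left module category.

### 1.2. Counting extensions

A *$\Gamma$-extension* of $\mathcal D$ is a tensor category $\bigoplus_{\gamma\in\Gamma}\mathcal C_\gamma$, faithfully graded by a finite group $\Gamma$, whose trivial component is $\mathcal D$. Its components define a homomorphism $\rho$ from $\Gamma$ to the Brauer–Picard group
$$\operatorname{BrPic}(\mathcal D)\cong\operatorname{Aut}^{br}(\mathcal Z(\mathcal D)).$$
We need the following results of [ENO2]; see [DN] for the non-semisimple case.

1. Each $\rho$ comes from at most finitely many extensions.
2. There is an obstruction $O_3(\rho)\in H^3(\Gamma,\operatorname{Inv}\mathcal Z(\mathcal D))$, which vanishes if $\rho$ comes from an extension. It is compatible with restriction to subgroups and with conjugation of $\rho$. If $O_3(\rho)=0$ and $H^4(\Gamma,\mathbb C^\times)=0$, then $\rho$ comes from an extension.
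3. An extension gives an action of $\Gamma$ on $\mathcal Z(\mathcal D)$ by tensor autoequivalences with classes $\rho(\gamma)$.

Let $\mathcal A$ be the image in $\operatorname{BrPic}(\mathcal D)$ of the group $\operatorname{Aut}(\mathcal D)$ of tensor autoequivalences. Both groups are affine algebraic groups [DEN, §3.1], and the induction map between them is algebraic, so $\mathcal A$ is closed. Changing the identification of the trivial component with $\mathcal D$ conjugates $\rho$ by an element of $\mathcal A$. So it is enough to count the homomorphisms $\rho$ up to $\mathcal A$-conjugacy.

**Definition 1.2.** We say that $\mathcal D$ has *few modules* if $\operatorname{Aut}(\mathcal D)$ has finitely many orbits on the set of equivalence classes of modules over $\mathcal D$.

**Lemma 1.3.** *If $\mathcal D$ has few modules, then $\mathcal A$ has finitely many double cosets in $\operatorname{BrPic}(\mathcal D)$, and $\mathcal D$ has finitely many $C_2$-extensions up to tensor equivalence.*

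*Proof.* Two invertible bimodule categories that are equivalent as left modules differ by twisting the right action with an autoequivalence. So $\operatorname{BrPic}(\mathcal D)/\mathcal A$ embeds equivariantly in the set of modules. This proves the first claim.

Let $\theta\in\operatorname{BrPic}(\mathcal D)$ satisfy $\theta^2=1$. Every element of $\mathcal A\theta\mathcal A$ is $\mathcal A$-conjugate to some $a\theta$ with $a\in\mathcal A$. If $(a\theta)^2=1$, then $a=\theta a^{-1}\theta$ lies in the closed subgroup $L=\mathcal A\cap\theta\mathcal A\theta$, which is normalized by $\theta$.

A complex affine algebraic group has finitely many conjugacy classes of elements of order $\le2$. Apply this to $L\langle\theta\rangle$, in which $L$ has index $\le2$. It follows that the elements of order $\le 2$ in each double coset form finitely many $\mathcal A$-classes. ∎

### 1.3. Plan

Section 2 describes the extensions of $\mathcal H$. Section 3 shows that in dimension $\le23$ the principal block is pointed. Section 4 treats pointed categories, and Sections 5 and 6 treat the others according to the size of their pointed part. Section 7 constructs the infinite families, and Section 8 finishes the proof of finiteness.

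## 2. The extensions of Sweedler's category

We begin with two classification results of Etingof and Ostrik [EO1, §4].

**Example 2.1.**

(i) Let $\Lambda W\rtimes\mathbb CF$ be a modified supergroup algebra. The modules over its representation category are constructed naturally from:

* a subgroup $L\subset F$ and a class in $H^2(L,\mathbb C^\times)$;
* an $L$-stable subspace $Y\subset W$ and an $L$-invariant quadratic form on $Y$.

If $F$ acts on $W$ by scalars, then $GL(W)$ acts by Hopf automorphisms and has finitely many orbits on these data.

(ii) Let $T_l$ be a Taft algebra of dimension $l^2$, with skew-primitive generator $x$. The modules over $\operatorname{Rep}T_l$ consist of finitely many isolated ones and finitely many families. Each family is given by algebras with a relation $y^l=\lambda$, $\lambda\in\mathbb C$. The automorphism $x\mapsto tx$ multiplies $\lambda$ by $t^{\pm l}$. So this torus has finitely many orbits on the modules. This applies in particular to $H_4=T_2$.

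The simple objects of $\mathcal H$ are $\mathbf 1$ and an invertible object $\psi$. The object $P$ has length $2$ and socle $\psi$.

Let $\mathcal M$ be a module over $\mathcal H$ and let $S\in\mathcal M$ be simple. Every simple object of $\mathcal M$ is $S$ or $\psi\otimes S$, and the projective object $P\otimes S$ is an extension of $S$ by $\psi\otimes S$. Put
$$A_{\mathcal M}=\underline{\operatorname{End}}(S),\qquad a(\mathcal M)=d(A_{\mathcal M})=\dim\operatorname{Hom}\big((P\oplus P_\psi)\otimes S,\,S\big).$$
Then $\mathcal M$ is the category of right $A_{\mathcal M}$-modules in $\mathcal H$. There are four possibilities.

| TABLE 1: values of $a(\mathcal M)$ | $\psi\otimes S\not\cong S$ | $\psi\otimes S\cong S$ |
|---|---|---|
| $S$ not projective | $1$, and $\mathcal M\simeq\mathcal H$ | $2$ |
| $S$ projective | $2$ | $4$, and $\mathcal M\simeq\operatorname{Vec}$ |

Let $\mathcal Z=\mathcal Z(\mathcal H)$. It has four simple objects [Ch]. Two are invertible, and we denote them again by $\mathbf 1$ and $\psi$. The other two are projective of dimension $2$.

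Bontea and Nikshych [BN] proved that
$$\operatorname{BrPic}(\mathcal H)\cong PGL_2(\mathbb C)\times C_2,$$
where the first projection is the projective action on the $2$-dimensional space $\operatorname{Ext}^1_{\mathcal Z}(\psi,\mathbf 1)$. We write $PGL_2$ for the first factor.

**Lemma 2.2.** *An invertible bimodule category $\mathcal M$ lies in $PGL_2$ if and only if $a(\mathcal M)\ne2$. An extension of $\mathcal H$ is integral if and only if $\rho(\Gamma)\subset PGL_2$.*

*Proof.* The internal Hom of a module is exact in both variables. So an object of length $\ell$ in $\mathcal M$ has internal End of dimension $\ell^2a(\mathcal M)$.

Let $\mathcal M$ and $\mathcal N$ be invertible. Then $\mathcal M\boxtimes_{\mathcal H}\mathcal N$ is the category of right $A_{\mathcal N}$-modules in $\mathcal M$. The free module $S\otimes A_{\mathcal N}$ has internal End equal to $\underline{\operatorname{Hom}}_{\mathcal M}(S,S\otimes A_{\mathcal N})$, which has dimension $a(\mathcal M)a(\mathcal N)$. Hence $a$ is multiplicative modulo squares.

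The value $2$ is attained by the modules over the Clifford superalgebra $\mathbf 1\oplus\psi$, which is an Azumaya algebra in $\operatorname{sVec}\subset\mathcal H$. So the condition $a\neq2$ defines a subgroup of index $2$. Since $PGL_2$ is perfect, this subgroup is $PGL_2$.

Finally, a simple object $S\in\mathcal C_\gamma$ of an extension has internal End $S\otimes S^*$. Thus $d(S)^2=a(\mathcal C_\gamma)$. ∎

**Lemma 2.3.** *The group $\operatorname{Aut}(\mathcal H)$ maps isomorphically onto a Borel subgroup $B$ of $PGL_2$. Every maximal torus of $B$ has finitely many orbits on the modules over $\mathcal H$.*

*Proof.* By [Sch], $\operatorname{Aut}(\mathcal H)$ is the affine group $\mathbb C\rtimes\mathbb C^\times$. Its image is a connected solvable subgroup of $PGL_2$. It has finitely many double cosets by Lemma 1.3 and Example 2.1. So it has dimension $2$ and is a Borel subgroup. The kernel is finite, hence central, hence trivial.

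All maximal tori of $B$ are conjugate to the one in Example 2.1(ii), which gives the last claim. ∎

**Proposition 2.4.** *If $|\Gamma|\le5$, every integral $\Gamma$-extension of $\mathcal H$ has $\rho(\Gamma)$ cyclic. Up to tensor equivalence there are finitely many such extensions.*

*Proof.* For the first claim we only need to consider $\Gamma=C_2\times C_2$.

Let $X,X'$ be the simple projective objects of $\mathcal Z$. The forgetful functor preserves projectives, so it sends $X$ to $P$ or $P_\psi$. Duality and the functor $\psi\otimes-$ both interchange $P$ and $P_\psi$. Therefore
$$X^*\cong X'\cong\psi\otimes X. \tag{2.1}$$

The group $\Gamma$ acts on $\mathcal Z$. It fixes the four simple objects, because $\rho(\Gamma)\subset PGL_2$ and $PGL_2$ is perfect. For a simple object $Y$, let $\alpha_Y\in H^2(\Gamma,\mathbb C^\times)\cong C_2$ be the obstruction to an equivariant structure on $Y$. By (2.1),
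$$\alpha_X^{-1}=\alpha_{X'}=\alpha_\psi\alpha_X .$$
Hence $\alpha_\psi=\alpha_X^{-2}=1$, and $\psi$ has an equivariant structure.

It follows that $\rho$ lifts to a linear representation of $\Gamma$ on $\operatorname{Ext}^1_{\mathcal Z}(\psi,\mathbf 1)$. This representation is diagonalizable. So $\rho(\Gamma)$ lies in a torus of $PGL_2$ and is cyclic.

For the second claim, fix a maximal torus $\mathbb T$ of $PGL_2$. A homomorphism with cyclic image is conjugate to one of the finitely many homomorphisms $\Gamma\to\mathbb T$. Since $B\backslash PGL_2/\mathbb T$ is finite, there are finitely many such homomorphisms up to $B$-conjugacy. ∎

## 3. The projective cover of the unit

The next proof counts dimensions of projective covers, a method used for Hopf algebras in [CN] and [NW].

**Proposition 3.1.** *If $\mathcal C$ is integral and $d(\mathcal C)\le23$, then all composition factors of $P$ are invertible.*

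*Proof.* Suppose that a non-invertible simple object $S$ occurs in $P$, with multiplicity $v\geq 1$. The top and the socle of $P$ are invertible, so $p\ge2+v\,d(S)\ge4$.

Since $P$ is the injective hull of its socle $D$, we have $[P_S:D]=\dim\operatorname{Hom}(P_S,P)=v$. By (F1),
$$d(P_S)\ge2d(S)+v .$$
If $d(S)\ge3$, then $d(\mathcal C)\ge4+21$. So $d(S)=2$ and $\kappa(S)\ge10$.

A second non-invertible factor of $P$ would give $d(\mathcal C)\ge6+20$, so $S$ is the only one. By (F5) we have $2np\le23$, so $n\le2$.

**Case $n=2$.** Write $G=\{\mathbf 1,g\}$. If $g\otimes S\not\cong S$, then $d(\mathcal C)\ge8+20$. So $g\otimes P_S\cong P_S$. Both invertible objects then occur in $P_S$, and $d(P_S)\ge6$.

Thus $d(\mathcal C)\ge2p+12\geq 20$. This gives $p\le5$, and by (F5) there are no simple objects other than $\mathbf 1,g,S$. By (F3), $P\otimes S$ is a multiple of $P_S$. Its dimension is at most $10$, so $P\otimes S\cong P_S$. Then $d(\mathcal C)=2p+4p\ge24$, a contradiction.

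**Case $n=1$.** Now $P^*\cong P$, so $S^*\cong S$. The spaces $\operatorname{Hom}(\mathbf 1,S\otimes S)$ and $\operatorname{Hom}(S\otimes S,\mathbf 1)$ are one-dimensional. By (F2), $S\otimes S$ has a non-trivial factor $U$. Its class in the Grothendieck ring is therefore $\mathbf 1+U$ with $d(U)=3$, or $2\cdot\mathbf 1+U$ with $d(U)=2$.

Suppose that $d(U)=3$. Then $d(\mathcal C)\ge4+10+9=23$. Equality forces $U$ to be projective and $d(P_S)=5$. Thus $U$ is a summand of $S\otimes S$, and $\operatorname{Hom}(U\otimes S,S)\ne0$. The projective object $U\otimes S$ has dimension $6$ and contains $P_S$ as a summand. The complement is projective of dimension $1$, which is impossible because $p\geq4$.

Suppose that $d(U)=2$. By (F3), $P\otimes S$ contains $P_S$ twice, so $p\ge d(P_S)\ge5$.

If $v=1$, then (F2) shows that $\operatorname{rad}P/\operatorname{rad}^2P\cong S$. It also shows that $\operatorname{rad}^2P$, which has only trivial factors, is semisimple. So $\operatorname{rad}^2P$ lies in the simple socle, and $p\le4$, a contradiction.

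Hence $v\ge2$, so $p\ge6$ and $\kappa(S)\ge12$. By (F5), a third simple object would give $d(\mathcal C)\ge24$. So $U=S$.

We use the following consequence of (F2). If an object has exactly one non-trivial composition factor and at least one trivial factor, then it has $\mathbf 1$ as a subobject or as a quotient.

Let $e\colon S\otimes S\to\mathbf 1$ and $c\colon\mathbf 1\to S\otimes S$ be the evaluation and coevaluation. If $ec\ne0$, then $S\otimes S=\mathbf 1\oplus Y$, and $Y$ has $\mathbf 1$ as a subobject or quotient. This contradicts the one-dimensionality of the Hom spaces above. So $ec=0$.

The zigzag identities now show that
$$(c\otimes\mathrm{id},\ \mathrm{id}\otimes c)\colon S\oplus S\to S^{\otimes3}$$
is split by $(\mathrm{id}\otimes e,\ e\otimes\mathrm{id})$. The class of $S^{\otimes3}$ is $2\cdot\mathbf 1+3S$, so the complement has class $2\cdot\mathbf 1+S$. Hence $\mathbf 1$ is a subobject or quotient of $S^{\otimes3}$.

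By adjunction, $S$ is a subobject or quotient of $S\otimes S$. The corresponding cokernel or kernel is $\mathbf 1\oplus\mathbf 1$ by (F2). This again contradicts the one-dimensionality of the Hom spaces. ∎

Let $\mathcal C_{pt}$ be the tensor subcategory of objects whose composition factors are all invertible. Under the hypotheses of Proposition 3.1, it contains the projective covers and injective hulls of its simple objects. So it is a union of blocks of $\mathcal C$, and $d(\mathcal C_{pt})=np$.

## 4. Pointed categories

Let $\mathcal C$ be pointed and non-semisimple. Let $\mathcal C_0$ be its principal block, with set of simple objects $G_0$. Tensoring with an invertible object on either side permutes the blocks. Hence $G_0$ is a normal subgroup of $G$, and $\mathcal C$ is a $(G/G_0)$-extension of $\mathcal C_0$. The group $G_0$ is generated by the $g$ with $\operatorname{Ext}^1(\mathbf 1,g)\ne0$. It is non-trivial by (F2).

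We determine $\mathcal C_0$ by the lifting method of [AS], first bounding the rank by the dimension as in [Gr]. The removal of the associator in the last step follows [EG2] and [EG3].

**Proposition 4.1.** *If $d(\mathcal C_0)\le23$, then $\mathcal C_0\simeq\operatorname{Rep}H$, where $H$ is a Hopf algebra or one of the two $8$-dimensional quasi-Hopf algebras $H_\pm(8)$ of [EG2].*

*Proof.* Write $\mathcal C_0=\operatorname{Rep}H$. The radical of $H$ is a quasi-Hopf ideal of codimension $m=|G_0|$, and $\dim H=mp$.

Suppose that $m$ is prime. By [EG3, Theorem 1.1], a non-semisimple $H$ is twist equivalent to a Hopf algebra, to an algebra $A(q)$ of dimension $m^3$, or to an algebra $H(32)$ of dimension $32$. For $m=2$ the algebras $A(q)$ are $H_\pm(8)$. This proves the claim for $m$ prime.

Suppose now that $m$ is composite. Let $\omega\in H^3(G_0,\mathbb C^\times)$ be the class of the associator of $H/\operatorname{rad}H$. By [BuN], $\operatorname{gr}H$ is the bosonization of a connected graded Hopf algebra $R=\bigoplus_i R(i)$ in $\mathcal Z(\operatorname{Vec}_{G_0}^\omega)$, generated by $V=R(1)$. The $R(i)$ are the radical layers of $P$. So $\dim R=p$, the top component of $R$ is one-dimensional, and the degrees occurring in $V$ generate $G_0$.

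We recall a standard property of $\mathcal Z(\operatorname{Vec}_{G_0}^\omega)$. Let an invertible object have degree $g$ of order $r$ and self-braiding $q$. Then $q^{r^2}=1$, and $\omega$ is trivial on $\langle g\rangle$ if and only if $q^r=1$.

*Rank one.* Let $\dim V=1$, with degree $g$ and self-braiding $q$. Then $G_0=\langle g\rangle$ and $R=\mathbb C[x]/(x^p)$. The quantum binomial formula shows that $q$ has order $p$. Since $p\mid m^2$ and $mp\le23$,
$$(m,p)\in\{(4,2),(4,4),(6,2),(6,3),(8,2),(10,2)\}.$$
In each case $p\mid m$, so $\omega=1$.

*Higher rank.* Let $\dim V\ge2$. Then $p\ge4$, so $m=4$ and $p\le5$. For a group of order $4$ the category $\mathcal Z(\operatorname{Vec}_{G_0}^\omega)$ is pointed. So $V$ has a basis $(x_i)$, with degrees $g_i$, in which the braiding $\sigma$ is diagonal with matrix $(q_{ij})$.

A product of distinct $x_i$ is non-zero, as its iterated coproduct shows. Thus $\dim V\ge3$ would give $p\ge6$. So $\dim V=2$. Since the top component of $R$ is one-dimensional and $p\le5$, also $\dim R(2)=1$.

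The map $\mathrm{id}+\sigma$ on $V\otimes V$ factors through $R(2)$, so its rank is at most $1$. This forces
$$q_{11}=q_{22}=-1,\qquad q_{12}q_{21}=1,$$
and $R$ is the corresponding $4$-dimensional quantum plane.

If $G_0=C_4$, some $g_i$ generates it, and $\omega=1$. If $G_0=C_2\times C_2$, its three involutions are $g_1,g_2,g_1g_2$. They carry the self-braidings $-1,-1,1$. So $\omega$ is trivial on the three subgroups of order $2$. These subgroups detect $H^3(C_2\times C_2,\mathbb C^\times)$, and again $\omega=1$.

*Lifting.* After a twist, the associator $\Phi$ of $H$ is $1$ modulo the radical. Then $\operatorname{gr}H$ is a Hopf algebra. Its dual is $R'\#\mathbb CG_0$, where $R'$ is a quantum line or quantum plane as above. Let the generators of $R'$ have degrees $g_i$ and characters $\chi_i$. We claim that
$$\operatorname{Ext}^3_{(\operatorname{gr}H)^*}(\mathbb C,\mathbb C)=\operatorname{Ext}^3_{R'}(\mathbb C,\mathbb C)^{G_0}=0. \tag{4.1}$$

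For the line, $\operatorname{Ext}^3_{R'}$ is one-dimensional with character $\chi^{-(p+1)}$. Its value at $g$ is $q^{-1}\ne1$. The plane is Koszul, so the characters of $\operatorname{Ext}^3_{R'}$ are $\chi_1^{-i}\chi_2^{-j}$ with $i+j=3$. Such a character takes the value $(-1)^{i^2+j^2}=-1$ at $g_1^ig_2^j$. This proves (4.1).

Suppose that $\Phi\ne1$, and let $\varphi\in(\operatorname{gr}H)^{\otimes3}$ be the lowest term of $\Phi-1$. By the pentagon identity, $\varphi$ is a $3$-cocycle in the normalized cobar complex of $\operatorname{gr}H$. By (4.1) it is the coboundary of a homogeneous element $j$. Twisting by $1\pm\tilde j$, for a lift $\tilde j$ of $j$, raises the filtration degree of $\Phi-1$. After finitely many steps $\Phi=1$. ∎

**Corollary 4.2.** *A non-semisimple pointed category of dimension $\le11$ is one of the categories in Table 2. There are finitely many of them.*

| TABLE 2: category | dimension |
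|---|---|
| $\mathcal H$ | $4$ |
| $\operatorname{Rep}(\Lambda\mathbb C^2\rtimes\mathbb CC_2)$ | $8$ |
| $\operatorname{Rep}(\Lambda\mathbb C\rtimes\mathbb CC_4)$, with $C_4$ acting faithfully | $8$ |
| $\operatorname{Rep}H_\pm(8)$ | $8$ |
| a pointed $C_2$-extension of $\mathcal H$ | $8$ |
| $\operatorname{Rep}T_3$, for either cube root of unity | $9$ |

*Proof.* By the classification in [St], the non-semisimple Hopf algebras of dimension $\le11$ that are basic and have a single block are:

* $H_4$ and the algebras $T_3$;
* the two supergroup algebras in the table;
* the dual of the pointed Hopf algebra with relations $g^4=1$, $gx=-xg$, $x^2=g^2-1$.

The last one is a twist of $\Lambda\mathbb C\rtimes\mathbb CC_4$, by [Ma]. Together with Proposition 4.1, this lists the possible $\mathcal C_0$. If $\mathcal C\ne\mathcal C_0$, the dimension bound forces $\mathcal C_0=\mathcal H$ and $G/G_0=C_2$. Finiteness follows from Proposition 2.4. ∎

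## 5. Pointed part of dimension 4

**Proposition 5.1.** *Let $\mathcal C$ be integral, with $d(\mathcal C)\le23$ and $\mathcal C_{pt}=\mathcal H$. Then $\mathcal C$ is a $\Gamma$-extension of $\mathcal H$ with $|\Gamma|\le5$.*

*Proof.* Let $S$ be a non-invertible simple object. Let $\mathcal M$ be the Serre subcategory generated by $S$ and $\psi\otimes S$. Since $P$ is projective in $\mathcal C$, the category $\mathcal M$ is a module over $\mathcal H$. The algebra $A=A_{\mathcal M}$ is the component of $S\otimes S^*$ in the block $\mathcal H$. Put
$$w(S)=d(S)^2/d(A).$$
In each case of Table 1, the orbit of $S$ contributes $4w(S)$ to $d(\mathcal C)$. We shall prove that $w(S)=1$.

An exact algebra in a tensor subcategory remains exact in the ambient category [EO2, Corollary 12.4]. So the category ${}_A\mathcal C$ of left $A$-modules is an indecomposable exact right $\mathcal C$-module category. It contains $S$ as a simple object. Let $E\in\mathcal C$ be the internal End of $S$, so that
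$$\operatorname{Hom}(Y,E)=\operatorname{Hom}_A(S\otimes Y,S)\qquad\text{for all }Y\in\mathcal C.$$

*Step 1: $d(E)=w(S)$.* Let $\mathbf r=\sum_Ud(U)[P_U]$ be the regular virtual projective object. In the real Grothendieck group of projective $A$-modules, both $S\otimes\mathbf r$ and $A\otimes\mathbf r$ are non-negative eigenvectors for the right action of $\mathcal C$. By the Frobenius–Perron theorem they are proportional. Comparing dimensions gives
$$S\otimes\mathbf r=\frac{d(S)}{d(A)}\,A\otimes\mathbf r .$$
Therefore
$$d(E)=\dim\operatorname{Hom}_A(S\otimes\mathbf r,S)=\frac{d(S)}{d(A)}\dim\operatorname{Hom}(\mathbf r,S)=w(S).$$

*Step 2: $[E:\mathbf 1]=1$ and $[E:\psi]=0$.* The left $A$-modules lying in $\mathcal M\simeq\mathcal H_A$ form a Serre subcategory of ${}_A\mathcal C$. It is equivalent to the dual tensor category ${}_A\mathcal H_A$, with $S$ corresponding to the unit object.

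This dual category is not semisimple, because duals of fusion categories are fusion categories [ENO1]. So $S$ is not projective in ${}_A\mathcal C$. By (F2) applied to ${}_A\mathcal H_A$, we also have $\operatorname{Ext}^1_A(S,S)=0$.

The projective $A$-module $S\otimes P$ is therefore a non-split extension of $S$ by $S\otimes\psi$, and $S\otimes\psi\not\cong S$ as $A$-modules. Thus $S\otimes P$ has top $S$, while $S\otimes P_\psi$ has top $S\otimes\psi$. This gives the two multiplicities.

*Step 3: $w(S)=1$.* By Steps 1 and 2, $w(S)$ is a positive integer, and $w(S)-1$ is a sum of dimensions of non-invertible simple objects. In particular $w(S)\neq2$. Also $w(S)\ne3$, since $3d(A)\in\{3,6,12\}$ is not a square.

The sum of $w$ over all non-invertible orbits is at most $4$. If $w(S)=4$, there is only one such orbit, and $d(S)\in\{2,4\}$ would have to divide $3$. Hence $w(S)=1$.

*Step 4: the grading.* We now know that every non-invertible simple object $S$ has $d(S)=2$ and $d(A)=4$. So $S$ is projective, $\psi\otimes S\cong S$, and $S\otimes S^*\in\mathcal H$. Applying this to the dual of $S$ gives $S\otimes\psi\cong S$.

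Let $S,S'$ be non-invertible simple objects, and let $U,U'$ be composition factors of $S\otimes S'$. Then $U\otimes U'^*$ is a subquotient of $S\otimes S'\otimes S'^*\otimes S^*$, which lies in $\mathcal H$. Since $U$ is a quotient of $(U\otimes U'^*)\otimes U'$, it lies in the block of $U'$.

So the product of two blocks is contained in a single block. The blocks therefore form a group $\Gamma$, with inverses given by duality. This group grades $\mathcal C$, and $4|\Gamma|\le23$. ∎

## 6. Pointed part of dimension 8 or 9

**Lemma 6.1.** *Let $\mathcal C$ be integral and not pointed, with $d(\mathcal C)\le23$ and $d(\mathcal C_{pt})\ge8$. Then $\mathcal C$ is a $C_2$-extension of $\mathcal C_{pt}$.*

*Proof.* By (F4), $d(\mathcal C)=2np$. By (F5), the non-invertible simple objects form a single orbit $\{g\otimes S\}$, and $S\otimes{}^*S\in\mathcal C_{pt}$. By duality, every non-invertible simple object also has the form ${}^*S\otimes h$ with $h\in G$. So the product of any two of them lies in $\mathcal C_{pt}$. ∎

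**Proposition 6.2.** *Every category $\mathcal D$ in Table 2 has few modules.*

*Proof.* For the supergroup algebras and the Taft algebras this is Example 2.1. Two cases remain.

**The case $\mathcal D=\operatorname{Rep}H_\pm(8)$.** Let $q=\pm i$. Let $\mathcal B_4$ and $\mathcal B_2$ be the pointed braided categories given by the quadratic form $j\mapsto q^{j^2}$ on $C_4$ and on $C_2$. Each contains the Hopf algebra $\mathbb C[x]/(x^4)$, with $x$ of degree $1$. Its category of modules is $\operatorname{Rep}T_4$ in the first case and $\mathcal D$ in the second.

The object $b\in\mathcal B_4$ of degree $2$ is transparent and has self-braiding $1$. The de-equivariantization of $\mathcal B_4$ by $b$ is $\mathcal B_2$. Hence $\mathcal D$ is the de-equivariantization of $\operatorname{Rep}T_4$ by $b$, compatibly with the automorphisms $x\mapsto tx$.

A module over $\mathcal D$ is therefore a module over $\operatorname{Rep}T_4$, together with an isomorphism of module functors $b\otimes-\cong\mathrm{id}$ whose square is the canonical one. Two such isomorphisms differ by a sign. So restriction of modules is equivariant for the torus and at most two-to-one. The claim follows from Example 2.1(ii).

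**The case of a pointed $C_2$-extension $\mathcal D=\mathcal H\oplus\mathcal D_1$.** The component $\mathcal D_1$ contains an invertible object, so its class lies in $B$. This class has order $\le2$, so it lies in a maximal torus $\mathbb T$ of $B\cong\operatorname{Aut}(\mathcal H)$.

The torus $\mathbb T$ permutes the finitely many extensions with this class. It acts trivially, because it is a divisible group. So every element of $\mathbb T$ extends to an autoequivalence of $\mathcal D$.

Let $\mathcal M$ be a module over $\mathcal D$. Its restriction to $\mathcal H$ is exact. By Lemma 2.3, after twisting by one of these autoequivalences we may assume that the restriction has a summand $\mathcal N$ from a fixed finite list.

If $\mathcal M\ne\mathcal N$, then $\mathcal M\simeq\mathcal D\boxtimes_{\mathcal H}\mathcal N$. If $\mathcal M=\mathcal N$, the action of $\mathcal D$ is determined by two pieces of data.

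* The first is an equivalence of $\mathcal H$-modules $\mathcal D_1\boxtimes_{\mathcal H}\mathcal N\to\mathcal N$. There are finitely many up to isomorphism, since any two differ by an invertible object of the dual category.
* The second is the associativity constraint for two objects of $\mathcal D_1$. It is unique up to a scalar. Rescaling the first datum by $t$ multiplies it by $t^2$, so this scalar does not affect the equivalence class.

So each $\mathcal N$ gives finitely many $\mathcal M$. ∎

## 7. Dimension 24

*Proof of Theorem 1.1(b).* Let $m\ge3$ be odd, and let $\Gamma\subset PGL_2$ be a dihedral group of order $2m$. For $x\in PGL_2$ define
$$\rho_x\colon\Gamma\to\operatorname{BrPic}(\mathcal H),\qquad\rho_x(\gamma)=x^{-1}\gamma x .$$

*Existence.* Every involution of $PGL_2$ is conjugate to an element of $B\cong\operatorname{Aut}(\mathcal H)$. The identity functor of $\mathcal H$ has no non-trivial tensor automorphisms, because $H_4$ has no non-trivial central group-like elements. So an involution in $\operatorname{Aut}(\mathcal H)$ defines an action of $C_2$, and it is realized by the extension $\mathcal H\rtimes C_2$.

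Thus $O_3(\rho_x)\in H^3(\Gamma,C_2)$ vanishes on a Sylow $2$-subgroup, and so it vanishes. Moreover $H^4(\Gamma,\mathbb C^\times)=0$, since all Sylow subgroups of $\Gamma$ are cyclic. Hence $\rho_x$ comes from an extension $\mathcal C_x$. It has dimension $8m$, and it is integral by Lemma 2.2.

*Inequivalence.* By Table 1, each component of $\mathcal C_x$ is equivalent to $\mathcal H$ or to $\operatorname{Vec}$ as an abelian category. So the components are the blocks of $\mathcal C_x$. A tensor equivalence $\mathcal C_x\to\mathcal C_y$ therefore restricts to an autoequivalence $b\in B$ of the principal block and permutes the components. This gives
$$y^{-1}\Gamma y=b\,x^{-1}\Gamma x\,b^{-1}.$$

Hence the points $xB$ and $yB$ of $PGL_2/B=\mathbb P^1$ lie in the same orbit of the normalizer of $\Gamma$. This normalizer is finite, of order $4m$. So the categories $\mathcal C_x$ form uncountably many equivalence classes.

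*The underlying algebra.* All but finitely many points $xB$ have trivial stabilizer in $\Gamma$. For these, $\rho_x(\gamma)\notin B$ whenever $\gamma\ne1$. So each non-trivial component has $a=4$, and is generated by one simple projective object $S_\gamma$ of dimension $2$. The quasi-Hopf algebra of $\mathcal C_x$ is then $H_4\oplus M_2(\mathbb C)^{\oplus(2m-1)}$ as an algebra. The case $m=3$ gives the assertion about dimension $24$.

*The other multiples of $8$.* Any $m\ge3$ has an odd divisor $\ge3$ or is divisible by $4$. Take one of the families above, or a $32$-dimensional family of [EG1], and form its Deligne product with $\operatorname{Vec}_{C_r}$ for a suitable $r$. This operation is finite-to-one on equivalence classes, because the first factor is a union of blocks of the product. ∎

**Remark 7.1.** For $m=3$ and generic $x$, the indecomposable objects of $\mathcal C_x$ are $\mathbf 1$, $\psi$, $P$, $P_\psi$ and the five $S_\gamma$. So continuous families of tensor categories occur even in finite representation type. By [NW], only finitely many of the $\mathcal C_x$ are representation categories of Hopf algebras.

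## 8. Finiteness below dimension 24

*Proof of Theorem 1.1(a).* Let $\mathcal C$ be integral with $d(\mathcal C)\le23$. By Ocneanu rigidity we may assume that $\mathcal C$ is not semisimple. By Proposition 3.1, $\mathcal C_{pt}$ is then non-semisimple as well.

Suppose that $\mathcal C$ is pointed. It is an extension of $\mathcal C_0$. If $\mathcal C\ne\mathcal C_0$, then $d(\mathcal C_0)\le11$, so $\mathcal C_0$ appears in Table 2.

Suppose that $\mathcal C$ is not pointed. Then $d(\mathcal C_{pt})\le11$ by (F5), so $\mathcal C_{pt}$ appears in Table 2. Hence Proposition 5.1 or Lemma 6.1 applies.

In all cases $\mathcal C$ is of one of three kinds.

1. $\mathcal C$ is pointed and has a single block. By Proposition 4.1, it is the representation category of $H_\pm(8)$ or of a Hopf algebra of dimension $\le23$. There are finitely many such Hopf algebras, by the classification results collected in [BG].
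2. $\mathcal C$ is an integral $\Gamma$-extension of $\mathcal H$ with $|\Gamma|\le5$. There are finitely many, by Proposition 2.4.
3. $\mathcal C$ is a $C_2$-extension of one of the finitely many categories in Table 2. There are finitely many, by Proposition 6.2 and Lemma 1.3. ∎

## References

[AS] N. Andruskiewitsch and H.-J. Schneider, *Lifting of quantum linear spaces and pointed Hopf algebras of order $p^3$*, J. Algebra **209** (1998).

[BDG] M. Beattie, S. Dăscălescu and L. Grünenfelder, *On the number of types of finite dimensional Hopf algebras*, Invent. Math. **136** (1999), 1–7.

[BG] M. Beattie and G. A. García, *Classifying Hopf algebras of a given dimension*, arXiv:1206.6529.

[BN] C.-G. Bontea and D. Nikshych, *On the Brauer–Picard group of a finite symmetric tensor category*, arXiv:1408.6445.

[BM] D. Bulacu and M. Misurati, *Quasi-Hopf algebras of dimension 6*, J. Pure Appl. Algebra **229** (2025), 107991.

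[BuN] D. Bulacu and E. Nauwelaerts, *Radford's biproduct for quasi-Hopf algebras and bosonization*, J. Pure Appl. Algebra **174** (2002), 1–42.

[Ch] H.-X. Chen, *Finite-dimensional representations of a quantum double*, J. Algebra **251** (2002), 751–789.

[CN] Y.-L. Cheng and S.-H. Ng, *On Hopf algebras of dimension $4p$*, arXiv:1005.1267.

[DEN] A. Davydov, P. Etingof and D. Nikshych, *Autoequivalences of tensor categories attached to quantum groups at roots of 1*, arXiv:1703.06543.

[DN] A. Davydov and D. Nikshych, *Braided Picard groups and graded extensions of braided tensor categories*, arXiv:2006.08022.

[EG1] P. Etingof and S. Gelaki, *On families of triangular Hopf algebras*, arXiv:math/0110043.

[EG2] P. Etingof and S. Gelaki, *Finite dimensional quasi-Hopf algebras with radical of codimension 2*, arXiv:math/0310253.

[EG3] P. Etingof and S. Gelaki, *Liftings of graded quasi-Hopf algebras with radical of prime codimension*, arXiv:math/0412143.

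[EGNO1] P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, *Tensor categories*, Math. Surveys Monogr. **205**, Amer. Math. Soc., 2015.

[EGNO2] P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, *Tensor categories of prime Frobenius–Perron dimension*, arXiv:2612.45644.

[EN] P. Etingof and D. Nikshych, *Tensor categories of Frobenius–Perron dimension $pq$*, arXiv:2612.48448.

[ENO1] P. Etingof, D. Nikshych and V. Ostrik, *On fusion categories*, Ann. of Math. **162** (2005), 581–642.

[ENO2] P. Etingof, D. Nikshych and V. Ostrik, *Fusion categories and homotopy theory*, Quantum Topol. **1** (2010), 209–273.

[EO1] P. Etingof and V. Ostrik, *Finite tensor categories*, arXiv:math/0301027.

[EO2] P. Etingof and V. Ostrik, *On the Frobenius functor for symmetric tensor categories in positive characteristic*, arXiv:1912.12947.

[Ge] S. Gelaki, *On pointed Hopf algebras and Kaplansky's tenth conjecture*, J. Algebra **209** (1998), 635–657.

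[Gr] M. Graña, *Pointed Hopf algebras of dimension 32*, arXiv:math/0110033.

[Ma] A. Masuoka, *Defending the negated Kaplansky conjecture*, Proc. Amer. Math. Soc. **129** (2001), 3185–3192.

[NW] S.-H. Ng and X. Wang, *On stable twist 2-groups of quasi-Hopf algebras*, arXiv:2610.40228.

[Sch] P. Schauenburg, *Bi-Galois objects over the Taft algebras*, Israel J. Math. **115** (2000), 101–123.

[St] D. Ştefan, *Hopf algebras of low dimension*, J. Algebra **211** (1999), 343–361.
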